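\documentclass[a4paper,12pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},heightrounded,textwidth=420pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\inter}[1]{\operatorname{int}[#1]}
\newcommand{\Case}[2]{\par\medskip\noindent\textbf{Case~#1.\,\,#2.}\par\nobreak\noindent\ignorespaces}

\tikzset{
  ori/.style={decoration={markings,mark=at position 0.55 with {\arrow{latex}}},postaction={decorate}},
  vtx/.style={circle,fill,inner sep=0pt,minimum size=4pt}
}

\title[Defective 3-Paintability: A Short Proof]{A Short Proof of Defective 3-Paintability of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
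Defective paintability is the on-line form of defective list coloring.
Colors are revealed one at a time, and each color class, which has to induce a subgraph of bounded degree, is chosen before the next color is seen.
Gutowski, Han, Krawczyk and Zhu proved that all planar graphs are 3-defective 3-paintable, and that the defect cannot be lowered to~2.
We give short, self-contained proofs of both facts.
The first is an induction with three cases on near-triangulations rooted at an edge.
The second uses a planar graph on 992 vertices.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple.
We write $[k]$ for $\set{1,\ldots,k}$, and $G[X]$ for the subgraph of $G$ induced by a set $X$.

A vertex coloring is \emph{$d$-defective} if no vertex shares its color with more than $d$ of its neighbors.
Cowen, Cowen and Woodall~\cite{CCW} showed that planar graphs have 2-defective colorings with three colors.
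By a result of Eaton and Hull~\cite{EH} and of \v{S}krekovski~\cite{Skr}, this remains true when each vertex has to take its color from its own list of three colors.

Schauz~\cite{Sch} and Zhu~\cite{Zhu} introduced a game in which the lists are revealed gradually.
Its defective form, the \emph{$d$-defective $k$-painting game} on $G$, starts with $k$ tokens on every vertex and with no vertex colored.
A round consists of two moves.
Lister \emph{marks} a nonempty set $M$ of uncolored vertices, each of which loses a token.
Painter then colors a set $X \subseteq M$ such that all degrees in $G[X]$ are at most $d$.
Painter loses as soon as a round leaves some vertex with neither a color nor a token, and wins by coloring the whole graph.
If Painter can force a win, then $G$ is \emph{$d$-defective $k$-paintable}.

Gutowski, Han, Krawczyk and Zhu~\cite{GHKZ} determined the defect that three tokens require on planar graphs.
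Section~\ref{sec:painter} contains a short proof of their main result.

\begin{theorem}[\cite{GHKZ}]\label{thm:positive}
All planar graphs are 3-defective 3-paintable.
\end{theorem}

The proof in~\cite{GHKZ} composes strategies for an auxiliary game in which tokens carry values.
Han and Zhu~\cite{HZ} later showed that a fixed structure suffices, which they call a \emph{weak $(2,3)$-decomposition}.
It splits the edges into a 2-degenerate graph $H_1$ and a graph $H_2$ such that every neighborhood in $H_2$ has independence number at most~3 in $H_1$.
One cannot ask for $H_2$ to have maximum degree~3, see~\cite{CCKPSZ,KKZ}.
We also obtain Painter's strategy from a weak $(2,3)$-decomposition, and the credit for that reformulation belongs to~\cite{HZ}.

Our contribution is the induction that builds the decomposition.
The hypothesis in~\cite{GHKZ} has up to two adjacent special vertices and a further one placed anywhere on the boundary.
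It needs a separate rule for the cut vertices between them, and its proof splits into eighteen cases and subcases.
We root the graph at a single outer edge.
In the main step we delete all the rest of the outer cycle and take the block that contains the root.
Every part that arises is again a near-triangulation rooted at an edge.
Thus the movable special vertex, the bridges and the cut vertices all disappear, and three cases remain.

Induction from an outer edge goes back to Thomassen~\cite{Tho}, and was adapted to defective coloring in~\cite{EH,Skr}.
Our bounds for outer and inner vertices are modeled on the tokens of~\cite{GHKZ}.
The divisions of the graph in our Cases~1 and~3 are simpler relatives of those in Cases~4 and~7 there, and a division of the latter kind also appears in~\cite{CCKPSZ}.
The proof in~\cite{HZ} was not available to us, so the comparison above is with~\cite{GHKZ} only.

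Section~\ref{sec:lister} contains a short proof of the matching lower bound.

\begin{theorem}[\cite{GHKZ}]\label{thm:negative}
There is a planar graph that is not 2-defective 3-paintable.
\end{theorem}

We keep the claws and the two final obstructions of the original example, but we use two apex vertices instead of one.
This makes its layered outerplanar skeleton unnecessary, and reduces the number of vertices from over $10^{10}$ to $992$.

\section{Painter's strategy}\label{sec:painter}

Painter will play greedily, guided by a partial orientation that is fixed before the game starts.

A \emph{plan} on a graph is an orientation of some of its edges that has no directed cycle.
If $u \to v$ is an arc, then $u$ \emph{points to} $v$.
A \emph{sink} is a vertex of out-degree~0.
An edge that is not oriented is \emph{loose}, and its ends are \emph{loose neighbors} of each other.
A set of vertices is \emph{tight} if every two of its elements are joined by an arc.
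The \emph{load} of a vertex is the least number of tight sets that cover its loose neighbors.

A \emph{near-triangulation} is a 2-connected plane graph $G$ whose inner faces are triangles.
The vertices on its outer cycle $C$ are \emph{outer}, and the others are \emph{inner}.
Any cycle $W$ of $G$, together with everything drawn inside it, forms a near-triangulation $\inter{W}$.
Let $y,x,z$ be consecutive vertices of $C$, in either direction, so that $z$ is determined by $x$ and $y$.
An \emph{$(x,y)$-plan} is a plan on $G$ such that:
\begin{itemize}
\item[(P1)] $x$ and $y$ are sinks, and every neighbor of $x$ other than $y$ points to $x$;
\item[(P2)] outer vertices have out-degree at most 1 and load at most 2, and moreover $y$ and $z$ have load at most 1;
\item[(P3)] inner vertices have out-degree at most 2 and load at most 3;
\item[(P4)] if $C$ is a triangle, then every inner neighbor of $z$ points to $z$.
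\end{itemize}

\begin{lemma}\label{lem:plan}
For every near-triangulation $G$ and every edge $xy$ of its outer cycle, there is an $(x,y)$-plan on $G$.
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
A winning strategy for Painter restricts to subgraphs, so we may assume that the graph is a plane triangulation.
Take a plan given by Lemma~\ref{lem:plan}, and order the vertices so that each one comes after all those it points to.
In every round Painter goes through the marked vertices in this order, and colors each of them unless it points to a vertex colored in this round.

No arc joins two vertices of the resulting set $X$.
Hence all edges of $G[X]$ are loose, and $X$ has at most one vertex in any tight set.
The degree of a vertex in $G[X]$ is therefore at most its load, which is at most~3.
A marked vertex stays uncolored only in a round in which one of its at most two out-neighbors is colored.
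This happens at most twice, so three tokens are enough.
\end{proof}

We build plans by combining plans on subgraphs, and we count loads as follows.
A tight set remains tight when arcs are added or reversed.
So if $v$ has load $\ell$ in the plan on a subgraph, then $\ell$ tight sets still cover its loose neighbors in that subgraph after such changes.
We say that the subgraph \emph{contributes} at most $\ell$ to the load of $v$.
If some subgraphs together contain all loose edges at $v$, then the load of $v$ is at most the sum of their contributions.

In the figures, induction is applied to the shaded regions, and dashed edges are loose.

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
We use induction on the number of vertices.
Let $C$ be the outer cycle and let $P$ be the path $C - \set{x,y}$.
It runs from a neighbor $y'$ of $y$ to the neighbor $z$ of $x$.

Suppose that vertices $p,p'$ of $P$ have a common neighbor $q$ not on $P$.
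The \emph{piece} $G(q,p,p')$ is the part of $G$ bounded by the edges $qp$, $qp'$ and the subpath of $P$ between $p$ and $p'$.
Its \emph{corners} are $q$, $p$ and $p'$.
If $p=p'$, then the piece is a single edge; we call it \emph{trivial} and give it the plan with no arcs.
Otherwise it is a near-triangulation that misses $x$ or $y$, and we give it a $(q,p)$-plan by induction.
By (P1) and (P2), in the plan of a nontrivial piece:
\begin{itemize}
\item $p' \to q$ is the only arc that leaves a corner;
\item every neighbor of $q$ other than $p$ points to $q$;
\item each corner has load at most 1.
\end{itemize}
A vertex of a piece that is not a corner has all its edges in the piece, and it is outer in the piece exactly when it is outer in $G$.
It therefore inherits the bounds of (P2) and (P3), and only the corners will need checking.

\Case{1}{$C$ is a triangle}
If $G=C$, then the single arc $z \to x$ is an $(x,y)$-plan.
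Otherwise the inner face at $xz$ gives a common inner neighbor of $x$ and $z$.
The triangles that such neighbors form with $xz$ are nested; let $xzc$ be the largest one.

Go through the neighbors of $x$ in their order around $x$, from $y$ towards $c$, and stop at the first one that is adjacent to $c$.
Call it $q$, and let $A_x$ be the path from $y$ to $q$ formed by the vertices visited.
Define $q'$ and $A_z$ in the same way, using the neighbors of $z$.
The triangles
\[
T_0 = xzc, \qquad T_1 = xqc, \qquad T_2 = zq'c
\]
have disjoint interiors; see Figure~\ref{fig:triangle}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.25,yscale=1.05,font=\small]
\coordinate (x) at (-3.2,0); \coordinate (z) at (3.2,0); \coordinate (y) at (0,4.6);
\coordinate (c) at (0,1.1); \coordinate (q) at (-1,2.1); \coordinate (qq) at (1,2.1);
\coordinate (a) at (-0.7,3.1); \coordinate (aa) at (0.7,3.1); \coordinate (m) at (0,2.3);
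\fill[gray!15] (x)--(z)--(c)--cycle;
\fill[gray!25] (x)--(q)--(c)--cycle;
\fill[gray!25] (z)--(qq)--(c)--cycle;
\filldraw[fill=gray!45] (y)--(a)--(q)--(m)--(qq)--(aa)--cycle;
\draw[dashed] (x)--(y)--(z);
\draw[dashed] (q)--(c)--(qq);
\foreach \s/\t in {z/x,c/x,c/z,q/x,a/x,qq/z,aa/z,m/c} {\draw[ori] (\s)--(\t);}
\foreach \s in {x,y,z,c,q,qq,a,aa,m} {\node[vtx] at (\s) {};}
\node[left] at (x) {$x$}; \node[right] at (z) {$z$}; \node[above] at (y) {$y$};
\node[below] at (c) {$c$};
\node at (-0.72,2.38) {$q$}; \node at (0.68,2.42) {$q'$};
\node at (0,0.4) {$T_0$}; \node at (-1.2,1.25) {$T_1$}; \node at (1.2,1.25) {$T_2$};
\node at (0,3.2) {$H$};
\end{tikzpicture}
\caption{Case 1, when $c$ is not adjacent to $y$.}
\label{fig:triangle}
\end{figure}

Apply induction to each $\inter{T_j}$ with $c$ in the role of $y$, and discard the arc between the other two vertices of $T_j$.
Now no arc leaves a vertex of $T_j$.
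By (P1) and (P4), all edges from the inside of $T_j$ to those two vertices are oriented towards them.
Hence the discarded arc does not affect the loads of the vertices inside $T_j$, and these vertices satisfy (P3).
Since $c$ had load at most 1, we also have:
\begin{itemize}
\item[$(*)$] the loose neighbors of $c$ inside $T_j$, together with either one of the other two vertices of $T_j$, form a tight set.
\end{itemize}
Add the arcs $z \to x$, $c \to x$ and $c \to z$.
If $c$ is adjacent to $y$, then $q=q'=y$, the three triangles cover $G$, and the construction is complete.

Suppose that $c$ is not adjacent to $y$.
By the choice of $c$, the paths $A_x$ and $A_z$ share only $y$, so $q \neq q'$.
Let $A_c$ be the path from $q$ to $q'$ along consecutive neighbors of $c$, outside the three triangles.
By the choice of $q$ and $q'$, it meets $A_x \cup A_z$ only in its ends.
Thus $Q = A_x \cup A_c \cup A_z$ is a cycle.
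Take a $(y,w)$-plan on $H=\inter{Q}$, where $yw$ is an edge of $Q$, and add the arc $w \to y$.
All neighbors of $y$ in $H$ now point to $y$, and the vertices of $Q$ still have out-degree at most 1 and load at most 2 in $H$.
Finally, orient the edges from $A_x$ to $x$, from $A_c$ to $c$, and from $A_z$ to $z$ away from $Q$, except that $yx$, $yz$, $qc$ and $q'c$ stay loose.
Each vertex of $Q-y$ gains one outgoing arc and at most one loose neighbor, so all vertices of $H-y$ satisfy (P3).

In both situations, consider the set $\set{x,y,z,c}$, then $H-y$ if it is defined, and then the insides of the triangles.
No arc leads from one of these groups to a later one, and no group contains a directed cycle, so we have a plan.
Conditions (P1) and (P4) hold by construction.
The only loose neighbor of $x$, and of $z$, is $y$, and the loose neighbors of $y$ lie in the tight set $\set{x,z,c}$.
This gives (P2).
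The vertex $c$ has out-degree~2, and its loose neighbors are $q$, $q'$ and some vertices inside the triangles.
By $(*)$ its load is at most 3, which completes (P3).

\Case{2}{$C$ is not a triangle, and $x,y$ have a common neighbor $p$ on $P$}
The graph $G$ consists of the smaller graph $H=\inter{xyp}$ and the pieces $G_0=G(y,p,y')$ and $G_1=G(x,p,z)$.
Take the union of an $(x,y)$-plan on $H$ and the plans of the two pieces.
The pieces add no arc leaving $x$, $y$ or $p$.
So the union is a plan that satisfies (P1), (P3) and the bounds on out-degrees in (P2).

The only loose edge of $G_0$ at $y$ is $yp$, which lies in $H$, so $y$ has load at most~1.
By (P1) and (P4), the only loose edge of $H$ at $p$ is $yp$, which lies in $G_0$.
So the load of $p$ comes from $G_0$ and $G_1$ alone, and each of them contributes at most~1.
If $z=p$, then $G_1$ is the oriented edge $px$ and contributes nothing.
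If $z \neq p$, then $z$ lies only in $G_1$, where it is a corner.
Either way $z$ has load at most 1.

\Case{3}{$x$ and $y$ have no common neighbor on $P$}
Let $H$ be the block of $G-V(P)$ that contains the edge $xy$.
It contains the triangle bounding the inner face at $xy$, so it is 2-connected.
Let $Q = q_0q_1 \ldots q_m$ be its outer cycle, where $q_0=y$ and $q_m=x$.
No vertex of $P$ lies inside $Q$, so $H=\inter{Q}$.

For $i \in [m]$, the edge $q_{i-1}q_i$ is not on $C$, so the face next to it outside $Q$ is a triangle $q_{i-1}q_ip_i$.
The vertex $p_i$ lies on $P$, as otherwise this triangle would belong to the block $H$.
By planarity, $p_1,\ldots,p_m$ occur on $P$ in this order from $y'$ to $z$, possibly with repetitions.
As $p_1$ is adjacent to $y$ and $p_m$ is adjacent to $x$, we have $p_1 \neq p_m$.
Put $p_{m+1}=z$.
The $m$ triangular faces cut the rest of the region between $Q$ and $C$ into the pieces
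\[
G_0 = G(y,p_1,y') \qquad\text{and}\qquad G_i = G(q_i,p_i,p_{i+1}) \quad\text{for } i \in [m];
\]
see Figure~\ref{fig:peel}.
Every edge of $G$ lies in exactly one of $H,G_0,\ldots,G_m$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,font=\small]
\coordinate (y) at (-1,0); \coordinate (x) at (1,0);
\coordinate (q1) at (-1.6,1.2); \coordinate (q2) at (0,1.9); \coordinate (q3) at (1.6,1.2);
\coordinate (p0) at (-3,-0.3); \coordinate (p1) at (-3.6,1.3); \coordinate (p2) at (0,3.4);
\coordinate (p4) at (3.6,1.3); \coordinate (p5) at (3,-0.3);
\fill[gray!45] (y)--(q1)--(q2)--(q3)--(x)--cycle;
\fill[gray!20] (y)--(p0) to[bend left=35] (p1)--cycle;
\fill[gray!20] (q1)--(p1) to[bend left=30] (p2)--cycle;
\fill[gray!20] (q3)--(p2) to[bend left=30] (p4)--cycle;
\fill[gray!20] (x)--(p4) to[bend left=35] (p5)--cycle;
\draw[very thick] (p0) to[bend left=35] (p1) to[bend left=30] (p2) to[bend left=30] (p4) to[bend left=35] (p5);
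\draw (y)--(q1)--(q2)--(q3)--(x);
\draw[dashed] (y)--(x); \draw[dashed] (q1)--(p1); \draw[dashed] (q3)--(p2);
\foreach \s/\t in {p0/y,p1/y,q1/p2,q2/p2,q3/p4,p4/x,p5/x} {\draw[ori] (\s)--(\t);}
\foreach \s in {x,y,q1,q2,q3,p0,p1,p2,p4,p5} {\node[vtx] at (\s) {};}
\node at (-0.9,-0.3) {$y=q_0$}; \node at (0.9,-0.3) {$x=q_4$};
\node at (-1.25,1.08) {$q_1$}; \node at (0,1.62) {$q_2$}; \node at (1.25,1.08) {$q_3$};
\node[below] at (p0) {$y'$}; \node[left] at (p1) {$p_1$}; \node[above] at (p2) {$p_2=p_3$};
\node[right] at (p4) {$p_4$}; \node[below] at (p5) {$z=p_5$};
\node at (0,0.8) {$H$}; \node at (-2.8,0.35) {$G_0$}; \node at (-1.9,2.2) {$G_1$};
\node at (1.9,2.2) {$G_3$}; \node at (2.8,0.35) {$G_4$};
\end{tikzpicture}
\caption{Case 3 with $m=4$. The path $P$ is bold, and the piece $G_2$ is trivial.}
\label{fig:peel}
\end{figure}

Take the union of an $(x,y)$-plan on $H$ and the plans of the pieces, and then set
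\[
p_1 \to y, \qquad p_m \to x, \qquad q_i \to p_{i+1} \quad\text{for } i \in [m-1].
\]
The last rule reverses the arc $p_{i+1} \to q_i$ when $G_i$ is nontrivial.
Now every trivial piece is oriented, and $p_1 \to y$ and $p_m \to x$ are the only arcs with a tail among $p_1,\ldots,p_m$.
Consider the sets $\set{x,y}$ and $\set{p_1,\ldots,p_m}$, then the rest of $H$, and then the rest of each piece.
No arc leads from one of these groups to a later one, and no group contains a directed cycle, so we have a plan.
We check the corners of the pieces.
\begin{itemize}
\item The vertices $x$ and $y$ are sinks, and all their edges outside $H$ are oriented towards them.
So (P1) holds and $y$ has load at most 1.
\item Each corner on $P$ has out-degree at most 1, because $p_1 \neq p_m$.
It lies in at most two nontrivial pieces, one on each side along $P$, and each contributes at most 1 to its load.
The end $z$ of $P$ lies in at most one nontrivial piece.
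So (P2) holds.
\item For $i \in [m-1]$, the vertex $q_i$ is outer in $H$.
Outside $H$ it points only to $p_{i+1}$, and its only possible loose neighbor is $p_i$.
So it has out-degree at most~2 and load at most 3.
\end{itemize}
The inner vertices of $H$ have no edges outside $H$, so (P3) holds as well.
Since $C$ is not a triangle, (P4) is void.
\end{proof}

\section{Lister's strategy}\label{sec:lister}

The graph for Theorem~\ref{thm:negative} is made of copies of one small plane graph $F$.
To \emph{stack} a vertex in a triangular face is to put it in that face and join it to the three vertices of the face.

Start with a path $w_0w_1 \ldots w_5$ and two \emph{poles}, $u$ above the path and $v$ below it, both joined to every vertex of the path.
For each $i \in [3]$, stack in turn:
\begin{itemize}
\item $s_i$ in $uw_iw_{i+1}$, and $t_i$ in $vw_iw_{i+1}$;
\item $r_i$ in $uw_is_i$, $r'_i$ in $uw_{i+1}s_i$, and $c_i$ in $w_iw_{i+1}s_i$;
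\item one vertex in each of the three faces at $c_i$.
\end{itemize}
The last three vertices and $c_i$ form the \emph{$i$-th claw}.
Each vertex of this claw is adjacent to at least two of $w_i$, $w_{i+1}$, $s_i$, and to neither pole.
The resulting graph $F$ has 30 vertices besides the poles, and both poles lie on its outer face.

\begin{lemma}\label{lem:gadget}
Lister wins the 2-defective painting game on $F-\set{u,v}$ in which a vertex adjacent to exactly $j$ poles starts with $3-j$ tokens.
\end{lemma}

As before, we first show that the lemma suffices.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Draw 33 copies of $F$ side by side so that they share the poles and nothing else.
This is a planar graph on 992 vertices.

Lister splits the copies into three groups of eleven.
For each group in turn, as long as $u$ is uncolored, Lister marks $u$ and all its neighbors in that group.
Painter has to color $u$ in one of these rounds, and colors at most two other vertices with it.
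So in nine copies of that group no vertex other than $u$ is colored, and each neighbor of $u$ has lost one token.

Lister splits these nine copies into three groups of three and does the same with $v$.
This leaves a copy in which only the poles are colored, and every other vertex has lost one token for each pole adjacent to it.
Lister wins in this copy by Lemma~\ref{lem:gadget}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Each $w_j$ has one token, so Painter has to color it when it is marked.
The vertices $s_i,t_i,r_i,r'_i$ have two tokens, and those of the claws have three.
Lister begins by marking the three claws.
Painter cannot color a whole claw, so for each $i \in [3]$ some vertex $f_i$ of the $i$-th claw stays uncolored, with two tokens.

Suppose that $f_i$ is adjacent to $s_i$ for some $i$.
Let $R=\set{s_i,r_i,r'_i,f_i}$.
Lister marks $R$ together with $w_{i-1},w_i,w_{i+1},w_{i+2}$.
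Painter has to color the last four vertices, which gives both $w_i$ and $w_{i+1}$ two neighbors of their own color.
Every vertex of $R$ is adjacent to $w_i$ or $w_{i+1}$, so none of them is colored.
Lister now marks $R$ again and takes its last tokens.
Painter cannot color all of $R$, since $s_i$ is adjacent to the other three vertices, and so loses.

Otherwise every $f_i$ is adjacent to both $w_i$ and $w_{i+1}$.
Then each of the nine vertices of $S=\set{s_i,t_i,f_i : i \in [3]}$ has two tokens and two neighbors among $w_1,\ldots,w_4$.
For $j=1,\ldots,4$ in turn, Lister marks $w_j$ and its uncolored neighbors in $S$.
In each of these rounds Painter has to color $w_j$, and hence colors at most two vertices of $S$.
At most eight vertices of $S$ are colored in this way, so one of them loses both its tokens and stays uncolored.
\end{proof}

\end{document}
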